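\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\grad}{\operatorname{grad}}

\begin{document}

\title[The spectrum of submanifolds properly immersed in a ball]{On the spectrum of submanifolds properly immersed in a ball: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bessa, Jorge and Montenegro proved that a complete submanifold of small mean curvature, properly immersed in a geodesic ball, has discrete spectrum. We derive their theorem, in full generality, from one application of Green's identity and Rellich's compactness theorem. The Decomposition Principle and Barta's inequality, on which the earlier proofs rest, are not needed.
\end{abstract}

\maketitle

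\section{Introduction}

The Laplacian of a closed manifold has discrete spectrum because Rellich's compactness theorem holds globally. On a noncompact manifold that theorem is only local, and the geometry must keep functions of bounded energy from escaping to infinity. Intrinsic conditions with this effect can be found in \cite{baider}, \cite{donnelly-li}.

An extrinsic condition is suggested by the Calabi--Yau problem. Nadirashvili \cite{nadirashvili} constructed a complete bounded minimal surface in $\mathbb{R}^{3}$, and Mart\'{\i}n and Morales \cite{mm1}, \cite{mm2} produced examples that are proper in a ball. Yau \cite{yau} asked whether surfaces of this kind have discrete spectrum. Bessa, Jorge and Montenegro \cite{bjm} showed that they do.

\begin{theorem}[\cite{bjm}]\label{thm1}
A complete surface $M$, properly immersed in an open ball of radius $r$ of $\mathbb{R}^{3}$, has discrete spectrum whenever its mean curvature vector satisfies $\sup_{M}|H|<2/r$.
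\end{theorem}

Throughout, $H$ is the trace of the second fundamental form. To state their general result, let $S_{b}$ be the solution of $S_{b}''+bS_{b}=0$ with $S_{b}(0)=0$, $S_{b}'(0)=1$, and put
\begin{equation}\label{eqCb}
C_{b}(t)=\frac{S_{b}'(t)}{S_{b}(t)}=
\begin{cases}
\sqrt{b}\,\cot(\sqrt{b}\,t) & \text{if } b>0,\\
1/t & \text{if } b=0,\\
\sqrt{-b}\,\coth(\sqrt{-b}\,t) & \text{if } b<0.
\end{cases}
\end{equation}

\begin{theorem}[\cite{bjm}]\label{thmMain}
Let $B_{N}(r)$ be the open geodesic ball with center $p$ and radius $r$ in a Riemannian manifold $N$. Suppose that the radial sectional curvatures from $p$ are at most $b$ in this ball, that $r<\operatorname{inj}_{N}(p)$, and that $r<\pi/(2\sqrt{b})$ if $b>0$. Let $\varphi\colon M\to B_{N}(r)$ be a proper isometric immersion of a complete $m$-manifold with
\[
\sup_{M}|H|<m\,C_{b}(r).
\]
Then the spectrum of $M$ is discrete.
\end{theorem}

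Theorem \ref{thm1} is the case $N=\mathbb{R}^{3}$, $m=2$, $b=0$. The aim of this note is a simpler proof of Theorem \ref{thmMain}.

The argument of \cite{bjm} passes through the Dirichlet problems on the complements of an exhaustion $K_{1}\subset K_{2}\subset\cdots$ of $M$. The Decomposition Principle \cite{donnelly-li}, or Persson's formula \cite{persson}, bounds the essential spectrum of $M$ from below by the fundamental tones of the domains $M\setminus K_{i}$. Barta's inequality \cite{barta} then shows that these tones diverge. The same two results are used by Salavessa \cite{salavessa}, whose Theorem 3 has the shortest proof of this type known to us, and by Bessa, Jorge and Mari \cite{bjma1}, \cite{bjma2}, who also treat immersions that are not proper. Properness cannot simply be omitted, as \cite[Example 1]{bjma1} shows.

We dispense with both results, and with the exterior domains. The hypotheses give a positive function $w$ on $M$ that vanishes at infinity and satisfies $-\triangle w\geq c>0$. Integrating it against $\triangle(f^{2})$ gives, in one line,
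\begin{equation}\label{eqKey}
c\,\|f\|^{2}\leq 2\,\|wf\|\,\|\triangle f\|,
\end{equation}
where $\|\cdot\|$ is the norm of $L^{2}(M)$. Thus a unit function with $\|\triangle f\|\leq\lambda$ keeps a definite part of its mass in the compact set where $w\geq c/(4\lambda)$, and Rellich's theorem finishes the proof as it does on a closed manifold. Nothing is added in exchange: the Decomposition Principle is itself proved from Rellich's theorem, by a further cut-off argument that we do not need.

The ingredients have their own history. The function $w$ is the standard one in extrinsic comparison geometry; see \cite{jk} and \cite[Example 2]{bjma1}. It involves only the upper curvature bound, whereas the function in \cite{bjm} is built from a lower bound and is estimated in an adapted frame. Integrating a superharmonic weight against $\triangle|f|^{p}$ is the device by which Davies and Hinz \cite{davies-hinz} obtained weighted Rellich inequalities, and \eqref{eqKey} is an instance of it. It is also known that functions like $w$ force discreteness; see \cite{bps} for manifolds and \cite{bucur-buttazzo}, \cite{brasco-ruffini} for torsion functions of Euclidean domains. Our contribution is only the observation that \eqref{eqKey} leads directly to the theorem.

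\section{Preliminaries}\label{section2}

Functions are real valued and $\triangle=\operatorname{div}\grad$. On a complete manifold $M$, the closure of $-\triangle$ on $C_{0}^{\infty}(M)$ is self-adjoint \cite{strichartz}. Each $f$ in its domain $\mathcal{D}$ is therefore an $L^{2}$ limit of functions $f_{j}\in C_{0}^{\infty}(M)$ with $\triangle f_{j}\to\triangle f$ in $L^{2}$. In particular $\mathcal{D}\subset H^{1}(M)$ and $\|\grad f\|^{2}=-\int_{M}f\triangle f$ on $\mathcal{D}$.

Let $E_{\lambda}\subset\mathcal{D}$ be the spectral subspace of $-\triangle$ for the interval $[0,\lambda]$, with the $L^{2}$ norm. By the spectral theorem, the spectrum of $M$ is discrete if and only if $\dim E_{\lambda}<\infty$ for all $\lambda>0$, and
\begin{equation}\label{eqE}
\|\triangle f\|\leq\lambda\|f\|,\qquad \|\grad f\|^{2}\leq\lambda\|f\|^{2}\qquad (f\in E_{\lambda}).
\end{equation}

\begin{theorem}[Rellich]\label{rellich}
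If $K\subset M$ is compact, the restriction map $H^{1}(M)\to L^{2}(K)$ is compact.
\end{theorem}

This is the Euclidean theorem \cite[Theorem 7.26]{gt}, applied in finitely many coordinate balls covering $K$.

From geometry we need the classical Hessian comparison theorem. We recall its proof for completeness.

\begin{theorem}\label{hessian}
Let $B_{N}(r)$ be as in Theorem \ref{thmMain}, let $g$ be the metric of $N$, and let $\rho=\operatorname{dist}_{N}(p,\cdot)$. Then $\hess\rho\geq C_{b}(\rho)\,(g-d\rho\otimes d\rho)$ on $B_{N}(r)\setminus\{p\}$.
\end{theorem}

\begin{proof}
Since $\hess\rho(\grad\rho,\cdot)=0$, it suffices to test on $X=J(t)$, where $J\not\equiv0$ is a normal Jacobi field along a unit speed radial geodesic and $J(0)=0$. The function $y=|J|$ is positive on $(0,r)$, and $y''+by\geq0$ by the Jacobi equation and the Cauchy--Schwarz inequality. So $y'S_{b}-yS_{b}'$ is nondecreasing, and it tends to $0$ at $0$. Hence $\hess\rho(X,X)=\langle J',J\rangle=yy'\geq C_{b}(t)|X|^{2}$.
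\end{proof}

Finally, if $\varphi\colon M\to W$ is an isometric immersion, $v\in C^{2}(W)$, and $e_{1},\dots,e_{m}$ is any orthonormal basis of a tangent space of $M$, the chain rule gives
\begin{equation}\label{eqChain}
\triangle(v\circ\varphi)=\sum_{i=1}^{m}\hess v\,(e_{i},e_{i})+\langle\grad v,H\rangle .
\end{equation}

\section{Proof of Theorem \ref{thmMain}}\label{section3}

\noindent\emph{Step 1: the function $w$.}
Write $S=S_{b}$ and $h=\sup_{M}|H|$, and define
\[
v=\int_{\rho}^{r}S(t)\,dt\quad\text{on } B_{N}(r),\qquad w=v\circ\varphi .
\]
As $S$ is odd and analytic, $v$ is a smooth function of $\rho^{2}$, hence smooth. We have $0<w\leq A:=v(p)$. Since $\varphi$ is proper, $\{w\geq\varepsilon\}$ is compact for every $\varepsilon>0$. By Theorem \ref{hessian}, and by continuity at $p$,
\begin{equation}\label{eqv}
|\grad v|=S(\rho),\qquad -\hess v=S'(\rho)\,d\rho\otimes d\rho+S(\rho)\hess\rho\geq S'(\rho)\,g .
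\end{equation}
So \eqref{eqChain} yields
\[
-\triangle w\geq c:=\min_{[0,r]}\,(mS'-hS).
\]
Here $c>0$. Indeed, $mS'-hS$ equals $m$ at $0$, and on $(0,r]$ it equals $S\cdot(mC_{b}-h)$, which is positive because $C_{b}$ decreases and $h<mC_{b}(r)$.

\medskip
\noindent\emph{Step 2: Green's identity.}
For $f\in C_{0}^{\infty}(M)$ we have $\triangle(f^{2})=2f\triangle f+2|\grad f|^{2}\geq 2f\triangle f$. Therefore
\begin{equation}\label{eqGreen}
c\,\|f\|^{2}\leq-\int_{M}f^{2}\triangle w=-\int_{M}w\,\triangle(f^{2})\leq-2\int_{M}wf\triangle f\leq 2\,\|wf\|\,\|\triangle f\| .
\end{equation}
This is \eqref{eqKey}. Since $w$ is bounded, \eqref{eqKey} extends by approximation to all $f\in\mathcal{D}$.

\medskip
\noindent\emph{Step 3: compactness.}
Fix $\lambda>0$ and let $K$ be the compact set $\{w\geq c/(4\lambda)\}$. If $f\in E_{\lambda}$ and $\|f\|=1$, then \eqref{eqKey} and \eqref{eqE} give
\[
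c\leq 2\lambda\,\|wf\|\leq 2\lambda A\,\|f\|_{L^{2}(K)}+\frac{c}{2}.
\]
Thus the restriction map $E_{\lambda}\to L^{2}(K)$ is bounded below, by $c/(4\lambda A)$. It is also compact, by \eqref{eqE} and Theorem \ref{rellich}. A compact operator that is bounded below has a finite-dimensional domain, so $\dim E_{\lambda}<\infty$. \qed

\begin{remark}
For incomplete $M$ the same proof applies to the Friedrichs extension, which is the setting of \cite{bjma1}. Only the approximation in Step 2 changes. Write \eqref{eqGreen} as $c\|f\|^{2}\leq2\int_{M}\langle\grad f,\grad(wf)\rangle$. As $w$ and $\grad w$ are bounded, this extends to $f\in H_{0}^{1}(M)$. For $f$ in the Friedrichs domain the right side is again $-2\int_{M}wf\triangle f$.
\end{remark}

\section{Cylindrically bounded submanifolds}

Steps 2 and 3 use only that $w$ is smooth, positive and bounded, that the sets $\{w\geq\varepsilon\}$ are compact, and that $-\triangle w\geq c>0$. The second theorem of \cite{bjm} therefore needs just one more estimate.

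\begin{theorem}[\cite{bjm}]\label{thmCyl}
Let $B_{N}(r)$ and $b$ be as in Theorem \ref{thmMain}, and let $\varphi\colon M\to B_{N}(r)\times\mathbb{R}^{\ell}$ be an isometric immersion of a complete manifold of dimension $m>\ell$. The spectrum of $M$ is discrete if
\begin{itemize}
\item[1.] $\varphi^{-1}\big(\overline{B_{N}(s)}\times\mathbb{R}^{\ell}\big)$ is compact for each $s<r$, and
\item[2.] $h=\sup_{M}|H|<(m-\ell)\,C_{b}(r)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\pi$ be the projection onto $B_{N}(r)$, and put $w=v\circ\pi\circ\varphi$ with $v$ as in Section \ref{section3}. Then $0<w\leq A$, and the sets $\{w\geq\varepsilon\}$ are compact by condition 1. If $\partial_{1},\dots,\partial_{\ell}$ are the coordinate fields of $\mathbb{R}^{\ell}$, Bessel's inequality gives
\[
\sum_{i=1}^{m}|d\pi(e_{i})|^{2}=m-\sum_{k=1}^{\ell}\sum_{i=1}^{m}\langle e_{i},\partial_{k}\rangle^{2}\geq m-\ell .
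\]
In a product, $\hess(v\circ\pi)=\pi^{*}\hess v$. Since $S'>0$ on $[0,r]$, formulas \eqref{eqChain} and \eqref{eqv} give
\[
-\triangle w\geq\min_{[0,r]}\big((m-\ell)S'-hS\big).
\]
This minimum is positive by condition 2, as in Step 1. Steps 2 and 3 now apply unchanged.
\end{proof}

\end{document}
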